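\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\E{\mathop{\mathbb E}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\sect#1#2{\bigskip\noindent{\bf #1.\hskip15mm #2}\bigskip\par\noindent}

\begin{document}

\noindent{\Large\bf Bayesian Analysis of Collective Bell Tests}\\[10mm]
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract}\bigskip

\noindent The strength of a Bell test is the number of bits by which one
trial lowers, on average, the odds on the best local realistic theory.
The tests analyzed by Peres yield at most 0.066 bit per singlet, and later
ones about 0.09 bit. It is shown that the optimum for $N$ singlets
measured collectively is $N-\Theta(\log N)$ bits. More generally, the
asymptotically optimal strength per copy of any bipartite pure state is
exactly its entropy of entanglement. One trial in local dimension $d$
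cannot change the odds by more than a factor $O(d/\log^2d)$, so that the
ratio attained by the Khot-Vishnoi game is optimal among games. If the two
settings must be chosen independently, at most one half of the entropy is
available. An explicit test of that kind attains one sixth, and changes
the odds by $10^4$ with 82 singlets instead of 200.

\sect{I}{Statement of the problem}%
Quantum mechanics (QM) predicts correlations that no local realistic (LR)
theory can reproduce~[1]. A finite experiment, however, can only make such
a theory improbable. Peres~[2] asked how many trials it takes to shift a
realist's betting odds by a given factor $D$, the confidence depressing
factor. For $D=10^4$ he found 287 singlets with the
Clauser-Horne-Shimony-Holt inequality, 200 singlets with the best chained
inequality, and only 32 Greenberger-Horne-Zeilinger (GHZ) triples. This
article finds what the best of {\it all\/} tests can extract from a large
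supply of pairs, when each observer may measure his particles jointly.

A test consists of a state, a finite list of measurements (POVMs) for each
of two observers, and a distribution $\mu(x,y)$ of their settings.
Detectors are ideal. An LR theory is a mixture of deterministic rules
$a(x)$, $b(y)$ for the outcomes, with weights that do not depend on the
settings. In Ref.~[2] only the setups that occur in an inequality are run.
Likewise $\mu$ need not be a product here: a referee draws $(x,y)$ and
tells each observer only his own setting.

Let $Q(ab|xy)$ and $P(ab|xy)$ be the predictions of QM and of an LR
theory. By Bayes's theorem each trial multiplies $D$ by $Q/P$. Against the
best LR theory, $\log D$ therefore grows at the average rate
\beq S=\min_P\sum_{xy}\mu(x,y)\sum_{ab}Q(ab|xy)
 \log\frac{Q(ab|xy)}{P(ab|xy)} \eeq
per trial, where $\log$ is to base 2. This is the statistical strength of
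van Dam, Gill and Gr\"unwald~[3]. Let $S(\psi)$ be its supremum over all
tests on the state $\psi$, and $S_{\rm ind}(\psi)$ its supremum over tests
with independent settings.

Suppose that the referee reduces the record of a trial, possibly with the
help of random numbers, to ``yes'' or ``no.'' Let ``yes'' have probability
$q$ in QM, and at most $r$ in every LR theory. Processing cannot increase
a relative entropy, and so
\beq S\ge q\log(1/r)-1,\qquad\mbox{and}\qquad
 S\ge\log(1/r)\quad\mbox{if }q=1. \label{qr}\eeq

In these units, the 200 singlets of Ref.~[2] correspond to 0.066 bit each.
The optimized tests of Ac\'{\i}n, Gill and Gisin~[4] give 0.077 bit for a
pair of qutrits. The magic square~[5] has $q=1$ and $r=8/9$ with two
singlets, and Lau~[6] recently obtained $r=31/35$. These values give 0.085
and 0.088 bit per singlet. For the Khot-Vishnoi game~[7] in local
dimension $d$, Buhrman, Regev, Scarpa and de Wolf~[8] proved
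$q\ge(1-2\epsilon)^2$ and $r\le d^{-\epsilon/(1-\epsilon)}$, where
$\epsilon\in[0,\frac12]$ is a parameter. The ratio $q/r$ can then be of
order $d/\log^2d$, but with a ``yes'' that hardly ever occurs. The best
rate obtained from these bounds and Eq.~(\ref{qr}) is 0.090 bit per
singlet, and I know of no higher figure in the literature. Ara\'ujo,
Hirsch and Quintino~[9] showed that one trial can have $q$ near 1 and $r$
near 0. Their examples need enormous dimensions, and they asked how much
is really necessary.

It will be shown that for $N$ singlets, with $N$ large,
\beq N-102\log N\;\le\;S(N\mbox{ singlets})\;\le\;N-2\log N+11.
 \label{main}\eeq
For any finite-dimensional bipartite pure state $\psi$, with entropy of
entanglement $H$,
\beq \lim_{n\to\infty}S(\psi^{\otimes n})/n=H, \label{rate}\eeq
whereas
\beq H/6-o(1)\;\le\;S_{\rm ind}(\psi^{\otimes n})/n\;\le\;H/2.
 \label{ind}\eeq
I have not determined the exact coefficient of $\log N$ in
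Eq.~(\ref{main}), nor the exact rate in Eq.~(\ref{ind}).

\sect{II}{Many singlets}%
Let $d=2^N$ and $\ell=\ln d$. Up to local unitaries, $N$ singlets are the
state $|\Phi_d\rangle=\sum_i|ii\rangle/\sqrt d$. For large $N$, we shall
construct a test with
\beq q\ge1-4/\ell\qquad\mbox{and}\qquad r\le2000\,\ell^{102}/d.
 \label{test}\eeq

The outline is that of Refs.~[7,~8]. The observers receive two related
bases whose labels are concealed, and $r$ is bounded by
hypercontractivity. In those references the observers must name
corresponding vectors, so that $q$ is near 1 only if the bases nearly
coincide, and this also helps the realist. The new ingredient is a
rotation that is {\it large\/}, but mixes each basis vector with only a
few others. A weak isotropic rotation is added to damp high harmonics, a
device familiar from H{\aa}stad's work~[10].

\medskip\noindent{\it The rotation.}
Let $k$ be the power of 2 with $6\ell^2\le k<12\ell^2$. Divide the labels
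$1,\ldots,d$ into blocks of size $k$, and let $[i]$ be the block of $i$.
For every even number of vertices there is a 16-regular multigraph whose
second largest adjacency eigenvalue is at most $2\sqrt{15}<8$~[11]. Take
one whose vertices are the blocks, and let $M$ be its adjacency matrix
divided by 16. Then
\beq w_{ij}=M_{[i][j]}/k \eeq
is a symmetric stochastic matrix with entries at most $1/k$.

In any unitary representation $\pi$ of U$(d)$, let $G_{ij}=G_{ji}^\dagger$
represent the generator $|i\rangle\langle j|$. Define the nonnegative
operators
\beq \Lambda=\sum_{ij}w_{ij}\,G_{ij}G_{ji},\qquad\qquad
 C=\frac1d\sum_{ij}G_{ij}G_{ji}. \eeq
The second one is the Casimir operator divided by $d$. Since
\[ -2\,(G_{ij}G_{ji}+G_{ji}G_{ij})=(G_{ij}-G_{ji})^2
 +[{\rm i}\,(G_{ij}+G_{ji})]^2, \]
both $-\Lambda$ and $-C$ are sums of squares of infinitesimal rotations.
Hence $-\tau\Lambda-C/\ell$ generates a diffusion on the group. We take
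$\tau=12\ln\ell$ and run this diffusion from the identity for unit time.
The result is a random unitary matrix $W$ whose average, in every
representation, is
\beq \E\,\pi(W)=\exp(-\tau\Lambda-C/\ell). \label{heat}\eeq

We need $\Lambda$ explicitly on $V^{\otimes m}\otimes\bar V^{\otimes m}$,
where $V=\mathbb C^d$. There $G_{ij}$ is the sum of $|i\rangle\langle j|$
over the factors $V$ and of $-|j\rangle\langle i|$ over the factors
$\bar V$. Multiplying out gives
\beq \Lambda=2m+\sum T-2\sum K, \label{expand}\eeq
\[ T=\sum_{ij}w_{ij}\,|ij\rangle\langle ji|,\qquad\qquad
 K=\sum_{ij}w_{ij}\,|ii\rangle\langle jj|. \]
In Eq.~(\ref{expand}), $T$ acts on each of the $2m(m-1)$ ordered pairs of
distinct factors of the same kind, and $K$ on each of the $m^2$ pairs
$V\otimes\bar V$. Note that $\|T\|=\max w_{ij}$. The identity holds for
any symmetric stochastic $w$ in any dimension, and in particular for $C$,
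which has $w_{ij}=1/d$.

\medskip\noindent{\it The test.}
The referee draws $W$ and an independent Haar-distributed unitary matrix
$U$. The first observer receives the columns of $U$ in a uniformly random
order, and measures in the complex conjugate of that basis. The second
receives the columns of $UW$ in an independent random order, and measures
in that basis. The referee undoes both permutations and obtains column
numbers $i$ and $j$. He says ``yes'' if the distance between $[i]$ and
$[j]$ in the graph is at most $R=\lceil25\log\ell\rceil$.

To make the number of settings finite, divide the compact space of ordered
orthogonal $d$-tuples of rays into finitely many cells. Each observer is
told only a cell, and uses a fixed basis from it. With small enough cells,
this changes $q$ by at most $1/\ell$. Given the settings, the referee's
other data are independent of the outcomes in either theory, so that
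Eq.~(\ref{qr}) applies.

\medskip\noindent{\it The quantum prediction.}
With exact bases, the pair $(i,j)$ has probability $\E|W_{ij}|^2/d$.
Equations~(\ref{heat}) and (\ref{expand}), with $m=1$, give
\beq \E|W_{ij}|^2=\langle ii|\E(W\otimes\bar W)|jj\rangle
 =\left[e^{-2\tau(1-w)}\,e^{-2(1-J)/\ell}\right]_{ij}, \eeq
where all the entries of $J$ are $1/d$. This describes a random walk. It
makes $X$ steps along the graph, where $X$ is Poisson distributed with
mean $2\tau$, and it jumps to a uniformly random label with probability at
most $2/\ell$. Since $\E\,2^X=e^{2\tau}=\ell^{24}$, the probability that
$X>R$ is at most $\ell^{24}\,2^{-R}\le1/\ell$. Including the error due to
the cells, we have $q\ge1-4/\ell$.

\medskip\noindent{\it Damping of the harmonics.}
Consider an irreducible representation in which overall phases act
trivially. Its highest weight $\lambda_1\ge\cdots\ge\lambda_d$ has zero
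sum. Let $m$ be the sum of the positive $\lambda_i$, and let $c$ be the
value of $C$. I claim that
\beq \|\E\,\pi(W)\|\le\ell^{-2c}+1/d. \label{damp}\eeq

The standard formula for the Casimir operator gives
\beq c\,d=\sum_i\lambda_i^2+\frac12\sum_{ij}|\lambda_i-\lambda_j|
 \ge\frac12\sum_i\Big|\sum_j(\lambda_i-\lambda_j)\Big|=md. \eeq
If $m>\ell^2$, the norm in Eq.~(\ref{damp}) is therefore at most
$e^{-m/\ell}\le1/d$.

Now let $m\le\ell^2$. The representation occurs in
$V^{\otimes m}\otimes\bar V^{\otimes m}$, but $\lambda$ is not a weight of
the product with $m-1$ factors of each kind. Its vectors are thus
traceless tensors: they are annihilated by $|\Phi_d\rangle\langle\Phi_d|$
on every pair $V\otimes\bar V$.

Write $V=\mathbb C^{d/k}\otimes\mathbb C^k$, where the first factor
specifies the block $\beta$. Let $F$ be the projector
$|\Phi_k\rangle\langle\Phi_k|$ on the two factors $\mathbb C^k$ of a pair.
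Apart from the eigenvalue 1 of the uniform vector, all the eigenvalues of
$M$ are at most $\frac12$. Therefore
\beq K=\sum_{\beta\beta'}M_{\beta\beta'}\,
 |\beta\beta\rangle\langle\beta'\beta'|\otimes
 |\Phi_k\rangle\langle\Phi_k|
 \;\le\;\tfrac12F+\tfrac12|\Phi_d\rangle\langle\Phi_d|. \label{K}\eeq
Next apply Eq.~(\ref{expand}) to U$(k)$, with all weights equal to $1/k$.
Its left hand side is nonnegative, whence
\beq \sum F\le m+m(m-1)/k. \label{F}\eeq
On traceless tensors, Eqs.~(\ref{expand}), (\ref{K}) and (\ref{F}) give
\beq \Lambda\;\ge\;2m-\frac{2m(m-1)}k-m-\frac{m(m-1)}k\;\ge\;\frac m2,
 \eeq
because $k\ge6m$. Equation~(\ref{expand}) also gives
$c\le2m+2m(m-1)/d\le3m$. The norm in Eq.~(\ref{damp}) is then at most
$e^{-\tau m/2}=\ell^{-6m}\le\ell^{-2c}$, and the claim is proved.

\medskip\noindent{\it The realist's prediction.}
It is enough to consider deterministic rules. Let $f_i(U)$ be the
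probability, over the random ordering, that the first observer's answer
designates column $i$ of $U$. Define $g_j$ likewise for the second
observer. These functions ignore overall phases and take values in
$[0,1]$. Each has mean $1/d$, because a randomly reordered Haar basis is
independent of the permutation that was used. Their Haar $L^p$ norms are
therefore at most $d^{-1/p}$.

The theorem of Bakry and \'Emery~[12] states that on a compact connected
manifold with Ricci curvature at least $\rho>0$ and normalized volume,
$\|e^{t\Delta}f\|_2\le\|f\|_p$ for $p=1+e^{-2\rho t}$. On SU$(d)$, with
the metric $\tr X^\dagger Y$, we have $\rho=d/2$, and $\Delta=-dC$ on
functions that ignore phases. Taking $t=(\ln\ell)/d$ gives $p=1+1/\ell$
and
\beq \|\ell^{-C}f_i\|_2\le d^{-1/p}\le d^{-1+1/\ell}=e/d. \eeq
The same holds for $g_j$.

On each component of the Peter-Weyl decomposition, the map
$g(U)\mapsto\E_W\,g(UW)$ has norm $\|\E\,\pi(W)\|$. By Eq.~(\ref{damp})
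and the Schwarz inequality, the probability of any given pair $(i,j)$ is
\beq \E\,f_i(U)\,g_j(UW)\le\|\ell^{-C}f_i\|_2\,\|\ell^{-C}g_j\|_2
 +\frac{\|f_i\|_2\,\|g_j\|_2}d\le\frac{e^2+1}{d^2}<\frac9{d^2}. \eeq
At most $16^{R+1}/15<18\,\ell^{100}$ blocks lie within distance $R$ of a
given block. The referee thus accepts fewer than $216\,\ell^{102}\,d$
pairs, and Eq.~(\ref{test}) follows.

Since $\ell=N\ln2$, we have $\log(1/r)\ge N-102\log N+42$. In
Eq.~(\ref{qr}) we lose at most $4N/\ell+1<7$ bits, and this proves the
lower bound in Eq.~(\ref{main}). The exponent 102 has not been optimized.
The estimate is of no use much below a thousand singlets, but for $N=10^4$
it gives more than 0.86 bit per singlet.

\sect{III}{The realist's defence}%
Consider now any mixture of pure states of Schmidt rank at most $d$, where
$d\ge2$ is arbitrary and $\ell=\ln d$, and any lists of POVMs. It will be
shown that there is an LR theory such that
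\beq Q(ab|xy)\le\frac{520\,d}{\ell^2}\;P(ab|xy)
 \qquad\mbox{for all }a,b,x,y. \label{defence}\eeq
No result of one trial can depress the confidence in that theory by more
than this factor. For $d=2^N$, this gives the upper bound in
Eq.~(\ref{main}).

The earlier bounds on $q/r$ are $O(d)$ in general~[13],
$O(d/\sqrt\ell\,)$ for the maximally entangled state~[14], and $O(d/\ell)$
for projective measurements on that state~[14,~15]. They also cover Bell
expressions with coefficients of both signs, which Eq.~(\ref{defence})
does not. For probabilities, Eq.~(\ref{defence}) matches the example of
Ref.~[8], so that the largest ratio $q/r$ is of order $d/\ell^2$ exactly.
Together with Eq.~(\ref{test}), it also answers the question of Ref.~[9]
up to logarithms. The least dimension that allows a small $r$ with $q$
near 1 is of order at least $r^{-1}\log^2(1/r)$, and at most
$r^{-1}\log^{102}(1/r)$.

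Inequality (\ref{defence}) is preserved when states are mixed or outcomes
are merged. We may therefore take a pure state $\sum_is_i|ii\rangle$, with
$s_i\ge0$, and rank one POVM elements $|e_a\rangle\langle e_a|$ and
$|f_b\rangle\langle f_b|$ on $\mathbb C^d$ (the settings are left
implicit). Put $\Sigma={\rm diag}(s_i)$, $\alpha_a=\Sigma^{1/2}e_a$ and
$\beta_b=\Sigma^{1/2}\bar f_b$. Then, for all settings,
\beq Q(ab)=|\langle\alpha_a|\beta_b\rangle|^2,\qquad
 \sum_a|\alpha_a\rangle\langle\alpha_a|=
 \sum_b|\beta_b\rangle\langle\beta_b|=\Sigma. \eeq
Let a prime denote restriction to the coordinates with $s_i>d^{-1/4}$, and
a double prime restriction to the others. We have
\beq Q(ab)\le2\,|\langle\alpha'_a|\beta'_b\rangle|^2
 +2\,|\langle\alpha''_a|\beta''_b\rangle|^2. \label{split}\eeq

The first term is easy. Since $\sum s_i^2=1$, we have
$\tr\Sigma'\le d^{1/4}$. The observers can thus answer independently, with
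probabilities at least $\|\alpha'_a\|^2/d^{1/4}$ and
$\|\beta'_b\|^2/d^{1/4}$. This theory $P'$ satisfies
\beq |\langle\alpha'_a|\beta'_b\rangle|^2\le\sqrt d\;P'(ab).
 \label{big}\eeq

For the second term, omit vanishing vectors and let $u_a$ and $v_b$ be the
unit vectors along $\alpha''_a$ and $\beta''_b$. Put
$p_a=\|\alpha''_a\|^2/\sqrt d$, $p_b=\|\beta''_b\|^2/\sqrt d$, and
$t=3\ell/16$. Then
\beq \sum_ap_a\le1,\qquad\qquad
 \sum_ap_a\,|u_a\rangle\langle u_a|\le d^{-3/4}=e^{-4t}, \label{flat}\eeq
and likewise for $b$. As in Ref.~[15], the hidden variable is a random
vector, and outcomes that overlap strongly with it are favored. Let
$\gamma\in\mathbb C^d$ have a density proportional to $e^{-\|\gamma\|^2}$,
and define
\beq h(u)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,
 \exp\left(2\sqrt t\;{\rm Re}\,\langle e^{{\rm i}\theta}u|\gamma\rangle
 -t\right), \eeq
\[ A=\sum_ap_a\,h(u_a),\qquad\qquad B=\sum_bp_b\,h(v_b). \]
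In the theory $P''$, the first observer answers $a$ with probability
$p_ah(u_a)/(1+A)$, and the second answers $b$ with probability
$p_bh(v_b)/(1+B)$. With the remaining probability they answer arbitrarily.

All the averages that we need follow from
$\E\exp(2\,{\rm Re}\langle z|\gamma\rangle)=e^{\|z\|^2}$. In terms of the
Bessel function $I_0(2\xi)=\sum_j\xi^{2j}/(j!)^2$, they are
\beq \E\,h(u)h(v)=I_0(2t|\langle u|v\rangle|)\ge t^2|\langle u|v\rangle|^2,
 \label{two}\eeq
\beq \E\,h(u)h(v)h(u_a)=\int\frac{d\theta\,d\phi}{4\pi^2}\,
 \exp\left(2t\,{\rm Re}\,\langle e^{{\rm i}\theta}u|e^{{\rm i}\phi}v\rangle
 \right)I_0(2t|\langle u_a|z\rangle|), \label{three}\eeq
where $z=e^{{\rm i}\theta}u+e^{{\rm i}\phi}v$ has norm at most 2. The last
factor is a convex function of $|\langle u_a|z\rangle|^2\in[0,4]$, and
$I_0(4t)\le e^{4t}$. That factor is therefore at most
$1+e^{4t}|\langle u_a|z\rangle|^2/4$. By Eq.~(\ref{flat}), its sum with
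weights $p_a$ is at most 2, so that
\beq \E\,h(u)h(v)A\le2\,\E\,h(u)h(v), \eeq
and likewise for $B$.

Thus, if the distribution of $\gamma$ is reweighted by $h(u_a)h(v_b)$, the
means of $A$ and $B$ are at most 2. The function $1/[(1+A)(1+B)]$ is
jointly convex and decreasing. Jensen's inequality and Eq.~(\ref{two})
give
\beq P''(ab)\ge\frac{p_ap_b}9\;\E\,h(u_a)h(v_b)
 \ge\frac{t^2}{9d}\,|\langle\alpha''_a|\beta''_b\rangle|^2
 =\frac{\ell^2}{256\,d}\,|\langle\alpha''_a|\beta''_b\rangle|^2. \eeq
With Eqs.~(\ref{split}) and (\ref{big}), we obtain
$Q\le2\sqrt d\,P'+512\,(d/\ell^2)P''$. Since $\ell^2/\sqrt d\le16/e^2$,
the two coefficients add up to less than $520\,d/\ell^2$. A mixture of
$P'$ and $P''$ then satisfies Eq.~(\ref{defence}).

\sect{IV}{Other pure states}%
Let $\psi=\sum_is_i|ii\rangle$ and $H=-\sum_is_i^2\log s_i^2$. The upper
bound in Eq.~(\ref{rate}) is the familiar one given by the relative
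entropy of entanglement~[16]. The realist adopts the predictions of
$\sigma^{\otimes n}$, where $\sigma=\sum_is_i^2|ii\rangle\langle ii|$ is
separable. The relative entropy of $\psi^{\otimes n}$ with respect to
$\sigma^{\otimes n}$ is $nH$, and no measurement can increase it.

To attain this bound when $H>0$, we use entanglement concentration~[17],
which requires no communication. Fix a small $\epsilon>0$ and let
$N=\lfloor n(H-2\epsilon)\rfloor$. Sort the strings $i_1\ldots i_n$ into
classes according to the number of occurrences of each symbol. All the
strings of a class have the same Schmidt coefficient. Divide each class
into groups of $2^N$ strings and a smaller remainder.

Each observer first measures which group or remainder contains his string,
and both get the same result. With probability tending to 1, the class has
at least $2^{n(H-\epsilon)}$ members, and then the remainder has
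conditional probability at most $2^{-n\epsilon}$. If they find a full
group, the observers share $\Phi_d$ with $d=2^N$, and they proceed as in
Sect.~II. Otherwise they answer arbitrarily. The referee's procedure is
unchanged, and so is $r$, while $q\to1$. Equations~(\ref{qr}) and
(\ref{test}) give $S(\psi^{\otimes n})\ge n(H-2\epsilon)-o(n)$, and
Eq.~(\ref{rate}) is proved. For pure states, all LR theories can thus be
refuted at the same rate as the single hypothesis $\sigma$ could be
refuted with trusted apparatus.

This changes the ranking found in Ref.~[2], where Mermin's inequality gave
$\log(4/3)=0.415$ bit per GHZ triple, far more than any test gave per
singlet. The projector on the GHZ state is at most twice the separable
state $(|000\rangle\langle000|+|111\rangle\langle111|)/2$. Hence no test
on $n$ triples, collective or not, gives $D>2^n$ against the predictions
of that separable state. In large numbers, singlets are at least as
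convincing as GHZ triples.

\sect{V}{Independent settings}%
Finally, let the observers choose their settings without a referee, so
that $\mu(x,y)=\mu_1(x)\mu_2(y)$. I first show that
$S_{\rm ind}(\psi)\le H/2$ for every pure state. Applied to
$\psi^{\otimes n}$, this is the upper bound in Eq.~(\ref{ind}). (A related
argument, concerning successive observers with independent settings,
appears in Ref.~[18].)

Refining a measurement cannot lower the strength, so we may assume that
the first observer's POVM elements have rank one. His outcome then leaves
the second system in a pure state $\chi_{ax}$. For each $x$, the average
of these states is the reduced state $\rho$, whose entropy is $H$. Let
$I_{xy}$ be the mutual information of $a$ and $b$ for the given settings,
and let $I$ be its average under $\mu$. The product of the two marginals
is an LR theory, and so $S\le I$.

A second theory comes from a theorem of Sutter, Berta and Tomamichel~[19].
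For any state $\rho$ and channel ${\cal M}$ there is a recovery channel
${\cal R}$, depending only on $\rho$ and ${\cal M}$, such that
\beq {\cal D}({\cal N}\chi\,\|\,{\cal NRM}\chi)\le
 {\cal D}(\chi\|\rho)-{\cal D}({\cal M}\chi\|{\cal M}\rho)
 \label{sbt}\eeq
for every state $\chi$ on the support of $\rho$ and every measurement
${\cal N}$. Here ${\cal D}$ is the relative entropy.

Take for ${\cal M}$ the measurement with a fixed setting $y_0$. Applying
${\cal RM}$ to the second half of $\psi$ produces a separable state, and
thus an LR theory, which has the correct distribution of $a$. In
Eq.~(\ref{sbt}), take $\chi=\chi_{ax}$, let ${\cal N}$ be the measurement
$y$, and average over $a$. The left hand side becomes the relative entropy
of QM with respect to this theory at the settings $x,y$. The right hand
side becomes $H-I_{xy_0}$. Therefore $S\le H-\sum_x\mu_1(x)I_{xy_0}$ for
every $y_0$. Since $\mu$ is a product, averaging over $y_0$ with weights
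$\mu_2$ gives $S\le H-I$. Adding the two bounds, we obtain $S\le H/2$.

\medskip
For the lower bound, we enlarge the magic square~[5]. Consider the field
with $\kappa=2^L$ elements, and its additive character
$\omega(z)=(-1)^{{\rm Tr}\,z}$, where Tr is the trace to the two-element
field. Every element has a unique square root, and $\omega(z^2)=\omega(z)$.
On a register of $L$ qubits, define $X(u)|z\rangle=|z+u\rangle$ and
$Z(v)|z\rangle=\omega(vz)|z\rangle$, so that
$Z(v)X(u)=\omega(uv)X(u)Z(v)$.

The observers have two registers each, and share $\Phi_{\kappa^2}$, that
is $2L$ singlets. Their settings $x$ and $y$ are independent and uniform
field elements. Let
\beq A_x(u,v)=\omega(xuv)\;X(u)Z(xv)\otimes X(v)Z(xu), \eeq
\beq B_y(u,v)=X(u)Z(yv)\otimes X(yu)Z(v). \eeq
The commutation rule gives $A_x(u,v)A_x(u',v')=A_x(u+u',v+v')$, and
likewise for $B_y$. Each family thus consists of commuting real symmetric
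involutions. The first observer measures all the $A_x(u,v)$ and finds
values $\omega(a_0u+a_1v)$, for some field elements $a_0$ and $a_1$. The
second measures the $B_y(u,v)$ and finds $\omega(b_0u+b_1v)$. Now
\beq A_x(u,yu)=\omega(u\sqrt{xy}\,)\;B_y(u,xu)\qquad\mbox{for all }u, \eeq
and a real symmetric observable gives equal results on the two halves of
$\Phi_{\kappa^2}$. QM therefore predicts, with $q=1$, that
\beq a_0+a_1y+b_0+b_1x=\sqrt{xy}. \label{square}\eeq

No deterministic rules can satisfy Eq.~(\ref{square}) for all nine pairs
formed from three distinct $x_i$ and three distinct $y_j$. Indeed, put
$\xi_1=x_2+x_3$ and cyclically. In characteristic 2 we have
$\sum\xi_i=\sum\xi_ix_i=0$, whereas
\beq \sum_i\xi_i\sqrt{x_i}=(\sqrt{x_1}+\sqrt{x_2}\,)
 (\sqrt{x_2}+\sqrt{x_3}\,)(\sqrt{x_3}+\sqrt{x_1}\,)\ne0. \eeq
Define $\eta_j$ in the same way from the $y_j$, and add the nine equations
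with coefficients $\xi_i\eta_j$. The left hand side vanishes, and the
right hand side does not.

It remains to count, in the manner of K\H{o}v\'ari, S\'os and
Tur\'an~[20]. (Incidence bounds were applied to another game over finite
fields by Bavarian and Shor~[21].) Let $n_y$ be the number of $x$ for
which the rules succeed at $y$, and let $\bar n$ be its average. Each
triple of $x$'s succeeds for at most two values of $y$, and so
\beq \sum_yn_y(n_y-1)(n_y-2)\le2\kappa(\kappa-1)(\kappa-2).
 \label{count}\eeq
Each term is at least $\max(n_y-2,0)^3$. Convexity then gives
$(\bar n-2)^3\le2\kappa^2$. The probability of success is $\bar n/\kappa$,
whence
\beq r\le(2/\kappa)^{1/3}+2/\kappa. \label{r}\eeq
The strength is thus at least $L/3-O(1)$ bits for $2L$ singlets. Together
with the concentration step of Sect.~IV, this proves the lower bound in
Eq.~(\ref{ind}).

This test is useful at modest sizes. For six singlets ($\kappa=8$),
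Eq.~(\ref{count}) allows at most 43 successes out of 64. This is more than
0.095 bit per singlet, above all the earlier figures quoted in Sect.~I.
For $L=41$, Eq.~(\ref{r}) gives $r<10^{-4}$, so that a single trial on 82
singlets yields $D>10^4$ against every LR theory.

\bigskip\frenchspacing
\begin{enumerate}
\item {\sc J. S. Bell}, Physics {\bf1}, 195 (1964).
\item {\sc A. Peres}, Fortschr. Phys. {\bf48}, 531 (2000).
\item {\sc W. van Dam, R. D. Gill}, and {\sc P. D. Gr\"unwald}, IEEE
Trans. Inf. Theory {\bf51}, 2812 (2005).
\item {\sc A. Ac\'{\i}n, R. Gill}, and {\sc N. Gisin}, Phys. Rev. Letters
{\bf95}, 210402 (2005).
\item {\sc N. D. Mermin}, Phys. Rev. Letters {\bf65}, 3373 (1990);
{\sc A. Peres}, Phys. Letters A {\bf151}, 107 (1990); {\sc P. K. Aravind},
Am. J. Phys. {\bf72}, 1303 (2004).
\item {\sc T. Lau}, arXiv:2603.20748 (2026).
\item {\sc S. A. Khot} and {\sc N. K. Vishnoi}, J. ACM {\bf62}, 8 (2015).
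\item {\sc H. Buhrman, O. Regev, G. Scarpa}, and {\sc R. de Wolf}, Theory
of Computing {\bf8}, 623 (2012).
\item {\sc M. Ara\'ujo, F. Hirsch}, and {\sc M. T. Quintino}, Quantum
{\bf4}, 353 (2020).
\item {\sc J. H{\aa}stad}, J. ACM {\bf48}, 798 (2001).
\item {\sc A. W. Marcus, D. A. Spielman}, and {\sc N. Srivastava}, SIAM J.
Comput. {\bf47}, 2488 (2018).
\item {\sc D. Bakry} and {\sc M. \'Emery}, in {\it S\'eminaire de
Probabilit\'es XIX\/}, Lecture Notes in Math. {\bf1123} (Springer, Berlin,
1985) p.~177.
\item {\sc M. Junge, C. Palazuelos, D. P\'erez-Garc\'{\i}a, I.
Villanueva}, and {\sc M. M. Wolf}, Commun. Math. Phys. {\bf300}, 715
(2010).
\item {\sc C. Palazuelos}, J. Funct. Anal. {\bf267}, 1959 (2014).
\item {\sc M. L. Almeida, S. Pironio, J. Barrett, G. T\'oth}, and
{\sc A. Ac\'{\i}n}, Phys. Rev. Letters {\bf99}, 040403 (2007).
\item {\sc V. Vedral} and {\sc M. B. Plenio}, Phys. Rev. A {\bf57}, 1619
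(1998).
\item {\sc C. H. Bennett, H. J. Bernstein, S. Popescu}, and {\sc B.
Schumacher}, Phys. Rev. A {\bf53}, 2046 (1996).
\item {\it Exponential Predictive Advantage of Qubits over Bits\/},
arXiv:2612.47071.
\item {\sc D. Sutter, M. Berta}, and {\sc M. Tomamichel}, Commun. Math.
Phys. {\bf352}, 37 (2017), Theorem 4.1.
\item {\sc T. K\H{o}v\'ari, V. T. S\'os}, and {\sc P. Tur\'an}, Colloq.
Math. {\bf3}, 50 (1954).
\item {\sc M. Bavarian} and {\sc P. W. Shor}, arXiv:1311.5186 (2013).
\end{enumerate}

\end{document}
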